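\documentclass{jltp}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\tr{{\rm tr}\,}
\def\Real{{\rm Re}\,}
\def\vq{{\bf v}\cdot{\bf q}}
\def\ve{{\bf v}\cdot{\bf e}}

\title{When Soft Modes Make the Quantum Ferromagnetic Transition First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\runninghead{}{When Soft Modes Make the Transition First Order}

\begin{document}

\maketitle

\begin{abstract}
Soft particle-hole excitations add a term to the free energy of a clean metal
that is proportional to $|m|^3$ in two dimensions and to $m^4\ln|m|$ in three,
with $m$ the magnetization. Its sign decides whether they drive the quantum
ferromagnetic transition first order. This paper determines the amplitude of
this term, in the particle-hole channel, to all orders in the Landau interaction
and for any centrosymmetric Fermi surface of nonvanishing curvature. It is shown
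that (1) the amplitude is a single convergent integral that is finite at the
Stoner instability, and (2) for the Stoner model it has a closed form at the
instability. In two dimensions this yields a geometric criterion. The soft modes
favor a first-order transition whenever the Fermi velocity traces out a convex
curve, but band structure alone can reverse their effect. The square lattice is
an example in which the sign changes with the filling.
\end{abstract}

\section{INTRODUCTION}

A metallic ferromagnet can be turned into a paramagnet at zero temperature by
changing the pressure or the electron density. Hertz\cite{Hertz} described this
quantum phase transition by an order parameter theory with analytic static
coefficients, and found it to be continuous. Belitz, Kirkpatrick, and
Vojta\cite{BKV} showed that the coefficients are not analytic. A metal has soft
spin-flip excitations that are modified by a magnetization $m$. In terms of the
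exchange splitting $\Delta\propto m$, they change the free energy density in $d$
dimensions to
\be
f = r\Delta^2 + u_4\Delta^4 - \left\{\begin{array}{ll}
     A_2\,|\Delta|^3 & \quad (d=2)\\
     A_3\,\Delta^4\ln(1/|\Delta|) & \quad (d=3)\end{array}\right. \quad.
\label{eq:landau}
\ee
If $A_d>0$, the transition is of first order. Belitz and Kirkpatrick\cite{BK}
used this as a central example of how quantum phase transitions differ from
classical ones. They took the sign from low-order perturbation theory, supported
by the argument that fluctuations suppress magnetic order. The same argument
underlies later treatments.\cite{Brando,KB26}

The transition, however, occurs where the interaction is of order one, and much
less is known about $A_d$ there. Chubukov and Millis\cite{CM} treated anisotropic
Fermi surfaces, but kept only the backscattering term, which is of second order
in the scattering amplitude. Shekhter and Finkel'stein\cite{SF} studied repeated
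scattering in the related temperature dependence of the susceptibility. Maslov,
Chubukov, and Saha\cite{MCS} found that all orders and all scattering angles
contribute to $A_2$. They summed the series for a circular Fermi line with a
single Landau parameter $F_0$, and obtained $A_2\propto F_0^2$. Maslov and
Chubukov\cite{MC} added a second harmonic, through fourth order, and showed that
higher orders can change the sign. Both papers concluded that the first-order
sign is restored near the ferromagnetic instability, where one scattering
amplitude diverges and the others do not. Miserev, Loss, and Klinovaja\cite{MLK}
have recently stressed that the amplitude for a strong, angle-dependent
interaction has not been calculated.

In this paper we calculate it. Equation (\ref{eq:main}) gives $A_d$ for an
anisotropic Fermi surface and any Landau interaction with finitely many
harmonics, up to and including the instability. For the Stoner model at the
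instability we evaluate it in closed form. In $d=2$ the result,
Eq.\ (\ref{eq:geom}), involves only the Fermi velocity and the curvature of the
Fermi line. It establishes the conclusion of Ref.\ \onlinecite{BK} for large
classes of bands, and it identifies bands for which the sign is the opposite one.
Our statements about the transition refer to the generalized mean-field theory,
Eq.\ (\ref{eq:landau}), as do those of Ref.\ \onlinecite{BK}.

We proceed in three steps. Section \ref{sec:II} expresses the soft-mode energy as
a determinant. Section \ref{sec:III} extracts its nonanalytic part.
Section \ref{sec:IV} evaluates the result at the instability. Consequences and
limitations are discussed in Section \ref{sec:V}.

\section{SOFT MODES IN A SPIN-POLARIZED FERMI LIQUID}
\label{sec:II}

Consider spin-$1/2$ electrons with a dispersion
$\epsilon({\bf k})=\epsilon(-{\bf k})$ and no spin-orbit interaction. We assume
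that the Fermi surface consists of finitely many smooth closed sheets, on which
neither the velocity ${\bf v}$ nor the Gaussian curvature vanishes. For every unit
vector ${\bf e}$, the function $\ve$ then has zeros on the Fermi surface, and its
gradient along the surface is nonzero there. We write $\langle\ldots\rangle$ for
the normalized Fermi surface average with weight $dS/|{\bf v}|$. This average
also defines a scalar product.

The spin-antisymmetric Landau interaction is an operator on functions on the
Fermi surface,
\be
F=\sum_j F_j\,|\psi_j\rangle\langle\psi_j|\quad,\qquad K=1+F\quad.
\label{eq:F}
\ee
The sum is finite, and the $\psi_j$ are real, smooth, orthonormal, and of definite
parity. The paramagnet is stable if $K>0$. A weak uniform field splits the bands
by $\Delta\,\varphi({\bf k})$, where $K\varphi$ is a constant and
$\langle\varphi\rangle=1$. We assume $\varphi>0$, so the splitting has one sign.
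At the ferromagnetic instability, or Stoner point, $K\geq0$ and its null space
is spanned by $\varphi$. Both cases are included below.

A model with this Landau interaction consists of $N$ copies of the band, coupled
by
\be
H_{\rm int}=\frac{1}{N\nu V}\sum_{|{\bf q}|<\Lambda}\sum_j F_j\,
   {\bf S}_j({\bf q})\cdot{\bf S}_j(-{\bf q})\quad.
\label{eq:model}
\ee
Here ${\bf S}_j$ is the total spin density with form factor $\psi_j$, $\nu$ is the
density of states per spin and copy, $V$ is the volume, and $\Lambda\ll k_F$.
After a Hubbard-Stratonovich transformation the action is proportional to $N$.
Its saddle point gives the analytic Stoner free energy, and Gaussian fluctuations
give the first correction in $1/N$. Longitudinal fluctuations connect states on
the same spin-split Fermi surface, so $\Delta$ does not cut them off. Transverse
fluctuations connect the two surfaces. At Matsubara frequency $\omega>0$ their
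polarization operator is $B/(\omega+B)$, where
\be
B=y\,\varphi+i\,\vq\quad,\qquad y=i\Delta\quad.
\ee
Integrating them out gives
\bea
\delta f(\Delta)&=&\frac{1}{\pi}\int_{|{\bf q}|<\Lambda}\frac{d{\bf q}}{(2\pi)^d}
   \int_0^\infty d\omega\,\ln|D(\omega,i\Delta,{\bf q})|\quad,
\label{eq:df}\\
D(\omega,y,{\bf q})&=&\det\left[1+FB(\omega+B)^{-1}\right]
   =\det\left[(\omega+KB)(\omega+B)^{-1}\right].\qquad
\label{eq:D}
\eea
We have linearized the dispersion. The omitted terms carry extra powers of
${\bf q}$ or $\Delta$, and by power counting they affect only the analytic terms
and weaker nonanalyticities.

These expressions are not special to Eq.\ (\ref{eq:model}). For $K>0$ one has
$D=\det K\,\det[1-\omega K^{-1}F(\omega+B)^{-1}]$, and $K^{-1}F$ is the static
scattering amplitude. Expanding the logarithm thus produces the skeleton diagrams
with any number of dynamic particle-hole bubbles that Maslov and
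Chubukov\cite{MC} identified as the source of the nonanalyticity in a general
Fermi liquid. Renormalizations in the Cooper channel are not included.

Equation (\ref{eq:df}) is our physical input. What we deduce from it involves no
further approximation.

\section{THE AMPLITUDE OF THE NONANALYTICITY}
\label{sec:III}

The series in powers of the scattering amplitude is of no use near the Stoner
point, since its terms diverge. We use instead the analytic dependence of $D$
on $y$ in the half plane $\Real y\geq0$. Throughout, $c$ denotes constants that
may depend on $F$ and on the band.

\subsection{Properties of the Determinant}

We first show that $D$ has no zeros in this half plane. Add the terms of
Eq.\ (\ref{eq:F}) one at a time. Let $K_j$ be the value of $K$ before the $j$th
term is added, and let $B_j=K_j^{1/2}BK_j^{1/2}$. Since $K_j\psi_j=\psi_j$, the
formula for a rank-one change of a determinant gives $D=\prod_jD_j$, with
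\be
D_j=\xi_j+(1+F_j)(1-\xi_j)\quad,\qquad
\xi_j=\omega\,\langle\psi_j|(\omega+B_j)^{-1}|\psi_j\rangle\quad.
\ee
The Hermitian part of $B_j$ is nonnegative, because $\varphi>0$. Hence
$|\xi_j|\leq1$. With $\chi=(\omega+B_j)^{-1}\psi_j$ we also have
\[
\Real\xi_j\geq\omega^2\|\chi\|^2\geq\omega^2/(\omega+\|B_j\|)^2\quad.
\]
Since $1+F_j\geq0$, the same lower bound holds for $\Real D_j$, while
$|D_j|\leq1+2|F_j|$. It follows that $\ln D=\sum_j\ln D_j$ is continuous for
$\Real y\geq0$, analytic for $\Real y>0$, and obeys
\be
|\ln D|\leq c\left[1+\ln\left(1+(|y|+|{\bf q}|)/\omega\right)\right]\quad.
\label{eq:bound}
\ee

Inversion symmetry has two consequences. For real $y>0$, complex conjugation maps
$B$ onto its image under inversion, so $D$ is real. As $D$ has no zeros and tends
to one for $\omega\to\infty$, $\ln D$ is real as well. Furthermore,
$\tr(F\,\vq)=0$, so that at large frequencies
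\be
\ln D=y\,\tr(F\varphi)/\omega+O\left((|y|+|{\bf q}|)^2/\omega^2\right)\quad.
\label{eq:large}
\ee
We can therefore define
\be
H(s)=\int d{\bf e}\int_0^\infty d\omega\left[\ln D(\omega,s,{\bf e})
   -\frac{s\,\tr(F\varphi)}{\omega+1}\right]\quad,
\label{eq:H}
\ee
where ${\bf e}$ runs over the unit circle or sphere. By
Eqs.\ (\ref{eq:bound}) and (\ref{eq:large}), $H$ is continuous in the closed right
half plane and analytic in its interior. It is real on the positive axis, and it
is $O(|s|\ln|s|)$ at infinity. The subtracted term is imaginary for imaginary $s$,
and $D$ is unchanged if $\omega$, $y$, and ${\bf q}$ are scaled together. Thus
\be
\delta f(\Delta)=\frac{1}{\pi(2\pi)^d}\,\Real\int_0^\Lambda dq\,q^d\,
   H(i\Delta/q)\quad.
\label{eq:dfH}
\ee

We also need $H$ to be smooth up to the boundary near $s=0$. Differentiating
Eq.\ (\ref{eq:D}) gives
\be
\partial_y^n\ln D=(-1)^{n-1}(n-1)!\ \tr\left[(P\varphi)^n-(P_0\varphi)^n\right]
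\quad,
\label{eq:deriv}
\ee
where $P_0=(\omega+B)^{-1}$ and
\[
P=(\omega+KB)^{-1}K=K^{1/2}(\omega+K^{1/2}BK^{1/2})^{-1}K^{1/2}\quad.
\]
Both operators have norm $O(1/\omega)$, and their difference has bounded rank.
For $n\geq2$, Eq.\ (\ref{eq:deriv}) is therefore $O(\omega^{-n})$. For $n=1$ the
subtraction in Eq.\ (\ref{eq:H}) leaves $O(\omega^{-2})$. This takes care of
$\omega\geq1$.

For $\omega\leq1$ we write $D$ as the determinant of the finite matrix
\be
M_{jl}=(1+F_j)\,\delta_{jl}-\omega F_j\,\langle\psi_j\psi_l/X\rangle\quad,\qquad
X=\omega+s\varphi+i\,\ve\quad.
\label{eq:M}
\ee
For small $|s|$, the denominator $X$ can be small only near the zeros of $\ve$.
There its imaginary part has a nonzero derivative along the Fermi surface.
Integrating by parts in that direction reduces the average of a smooth function
times $X^{-n}$ to the average of a bounded function times $\ln X$, which is
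bounded uniformly. All derivatives of $\langle\psi_j\psi_l/X\rangle$ with respect
to $\omega$ and $s$ are thus bounded down to $\omega=0$.

If $K>0$, then $D=\prod_j(1+F_j)>0$ at $\omega=s=0$. At the Stoner point, the row
of $M$ that belongs to $\psi_0\propto\varphi$ has an overall factor $\omega$, and
at $\omega=s=0$
\[
D/\omega=\pi\,\langle\psi_0^2\,\delta(\ve)\rangle\prod_{j\neq0}(1+F_j)>0\quad.
\]
By compactness, $D$ or $D/\omega$, respectively, stays away from zero for
$0\leq\omega\leq1$ and small $|s|$. All $s$-derivatives of $\ln D$ are then
bounded. We conclude that $H$ has an asymptotic expansion $\sum_nH_ns^n$ at $s=0$
with real coefficients, and that for $n\geq2$
\be
H_n=\frac{1}{n!}\int d{\bf e}\int_0^\infty d\omega\
   \partial_y^n\ln D(\omega,y,{\bf e})\Big|_{y=0}\quad,
\label{eq:Hn}
\ee
where the integral converges absolutely.

\subsection{The Nonanalytic Term}

Write $H(s)=\sum_{n\leq d}H_ns^n+\tilde H(s)$ in Eq.\ (\ref{eq:dfH}). The sum
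contributes only a constant and a term proportional to $\Delta^2$. In the
remainder we substitute $s=y/q$, which gives
\be
\int_0^\Lambda dq\,q^d\,\tilde H(y/q)=y^{d+1}\int_{y/\Lambda}^{\infty}
   ds\,\frac{\tilde H(s)}{s^{d+2}}\quad.
\ee
The last integral runs along the ray through $y$. Its integrand is $O(|s|^{-2})$
at infinity and equals $H_{d+1}/s+O(1)$ near the origin. We may deform the path
into a circular arc from $y/\Lambda$ to $|y|/\Lambda$, followed by the real axis.
The result is
\be
y^{d+1}\left[H_{d+1}\ln(\Lambda/y)+c+O(|y|/\Lambda)\right]\quad,
\ee
with a {\em real} constant $c$. Now set $y=i\Delta$ and take the real part. In
$d=2$, the constant $c$ and $\ln|y|$ drop out, and the phase of $y$ leaves
$-(\pi/2)H_3|\Delta|^3$. In $d=3$, the logarithm survives. Up to corrections of
order $\Delta^4$ we obtain the nonanalytic terms in Eq.\ (\ref{eq:landau}), with
\be
A_2=H_3/8\pi^2\quad,\qquad A_3=-H_4/8\pi^4\quad.
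\label{eq:AH}
\ee

Finally, we use homogeneity to trade the frequency integral in
Eq.\ (\ref{eq:Hn}) for an integral over ${\bf q}={\bf e}/\omega$:
\be
H_{d+1}=\frac{1}{(d+1)!}\int d{\bf q}\ \partial_y^{d+1}
   \ln D(1,y,{\bf q})\Big|_{y=0}\quad.
\label{eq:Hq}
\ee
Together with Eq.\ (\ref{eq:deriv}) this gives our general result,
\be
A_d=\gamma_d\int\frac{d{\bf q}}{(2\pi)^d}\ \tr\left\{
   \left[(1+iK\,\vq)^{-1}K\varphi\right]^{d+1}
  -\left[(1+i\,\vq)^{-1}\varphi\right]^{d+1}\right\},
\label{eq:main}
\ee
with $\gamma_2=1/6$ and $\gamma_3=1/4\pi$. The integral extends over all
${\bf q}$, converges absolutely, and does not involve the cutoff. It contains $K$
rather than $K^{-1}$, and it is finite at the Stoner point. The divergent terms of
the skeleton expansion therefore cancel for every band and every Landau
interaction in our class. In particular, the divergent scattering amplitude
does not dominate $A_d$.

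\section{THE STONER POINT: THE ROLE OF THE BAND STRUCTURE}
\label{sec:IV}

We now turn to the Stoner model, in which $F$ has the single term $\psi_0=1$.
Then $\varphi=1$, and
\bea
D(\omega,y,{\bf e})&=&1+F_0-F_0\,\omega\,G_{\bf e}(\omega+y)\quad,
\label{eq:Dstoner}\\
G_{\bf e}(z)&=&\int dx\,\frac{\rho_{\bf e}(x)}{z+ix}\quad,\qquad
\rho_{\bf e}(x)=\langle\delta(x-\ve)\rangle\quad.
\eea
The function $\rho_{\bf e}$ is even, and it is smooth and positive near $x=0$.
The derivatives $g_n=\partial_z^nG_{\bf e}(0^+)$ are
\be
g_0=\pi\rho_{\bf e}(0)\,,\quad
g_1={\rm Pf}\!\int dx\,\frac{\rho_{\bf e}}{x^2}\,,\quad
g_2=-\pi\rho_{\bf e}''(0)\,,\quad
g_3=-6\,{\rm Pf}\!\int dx\,\frac{\rho_{\bf e}}{x^4}\,,
\label{eq:gn}
\ee
where Pf denotes the Hadamard finite part.

Weak coupling provides a check. The term of $\ln D$ linear in $G_{\bf e}$
contributes $\int d{\bf e}\,g_{d-1}$. This vanishes, since the angular average of
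$(z+i\ve)^{-1}$ is $(z^2+v^2)^{-1/2}$ in $d=2$ and $v^{-1}\arctan(v/z)$ in $d=3$.
The quadratic term, integrated by parts in Eq.\ (\ref{eq:Hn}), gives
\be
A_2\approx\frac{F_0^2}{48\pi^2}\int d{\bf e}\,g_0^2\quad,\qquad
A_3\approx-\frac{F_0^2}{96\pi^4}\int d{\bf e}\,g_0g_1\quad.
\label{eq:weak}
\ee
Thus $A_2>0$ for every band at weak coupling. For a circle,
$A_2\approx F_0^2/24\pi v^2$, in agreement with Ref.\ \onlinecite{MC}. For a
sphere, $A_3\approx F_0^2/48\pi^2v^3$. In a dilute gas with $\epsilon=k^2$ and
scattering length $a$ one has $F_0=-2k_Fa/\pi$, and this amplitude corresponds to
an energy $a^2k_F^3\,\delta k^4\ln|\delta k|/6\pi^4$, with
$\delta k=k_\uparrow-k_\downarrow$. That is the logarithmic term in Kanno's
second-order energy.\cite{Kanno}

At the Stoner point, $F_0=-1$, we have $\ln D=\ln\omega+\ln G_{\bf e}(\omega+y)$.
The integrand in Eq.\ (\ref{eq:Hn}) is then a total derivative, and
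\be
H_{d+1}=-\frac{1}{(d+1)!}\int d{\bf e}\ \partial_z^d\ln G_{\bf e}(0^+)\quad.
\ee
Explicitly,
\bea
A_2&=&\frac{1}{48\pi^2}\int d{\bf e}\left[\frac{g_1^2}{g_0^2}
   -\frac{g_2}{g_0}\right]\quad,
\label{eq:A2}\\
A_3&=&\frac{1}{192\pi^4}\int d{\bf e}\left[\frac{g_3}{g_0}
   -\frac{3g_1g_2}{g_0^2}+\frac{2g_1^3}{g_0^3}\right]\quad.
\label{eq:A3}
\eea
These are also the limits as $F_0\to-1$ from the paramagnetic side. Indeed, the
integrand in Eq.\ (\ref{eq:Hn}) is a polynomial in the ratios
$F_0\,\omega\,\partial_z^nG_{\bf e}/D$. For $-1\leq F_0<0$ these are bounded by
$|\partial_z^nG_{\bf e}|/G_{\bf e}$, so dominated convergence applies.

As a first application, consider any number of spherical sheets in $d=3$, with
Fermi velocities $1/u_j$ and weights $w_j$ in the density of states. Then
$g_0=(\pi/2)\sum w_ju_j$, $g_1=-\sum w_ju_j^2$, $g_2=0$, and $g_3=2\sum w_ju_j^4$.
Denoting by an overbar the average with weights $w_ju_j$, we find
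\be
A_3=\frac{1}{12\pi^4}\left[\,\overline{u^3}
   -\frac{4}{\pi^2}\,\overline{u}^{\,3}\right]>0\quad,
\ee
where the inequality follows from $\overline{u^3}\geq\overline{u}^{\,3}$. For a
single sphere, this is about a quarter of what Eq.\ (\ref{eq:weak}) would give
at $F_0=-1$.

\subsection{A Geometric Criterion in Two Dimensions}

Let the Fermi surface be a single convex curve, parametrized by the angle $\alpha$
of its normal. Let $R(\alpha)$ be its radius of curvature, let
$u(\alpha)=1/|{\bf v}|$, and define
\be
W=Ru^3\quad.
\ee
All three functions have period $\pi$. The weight in the Fermi surface average is
$Ru\,d\alpha$; its normalization drops out of Eq.\ (\ref{eq:A2}).

Choose ${\bf e}$ perpendicular to the normal at $\alpha$. At the point
$\alpha+\theta$ one then has $\ve=\sin\theta/u$, with zeros at $\theta=0$ and
$\theta=\pi$. For a smooth function $h$, the integral of
$h(\theta)\,\delta''(\sin\theta)$ across either zero is $h''+h$. Also,
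$\delta^{(n)}(\sin\theta/u)=u^{n+1}\delta^{(n)}(\sin\theta)$. Therefore
\be
g_0=2\pi\,W/u\quad,\qquad g_2=-2\pi\left[(Wu)''+Wu\right]\quad,
\ee
where primes now denote derivatives with respect to $\alpha$. For even $n$, the
Fej\'er integral gives
${\rm Pf}\int_0^{2\pi}d\theta\,e^{in\theta}/\sin^2\theta=-2\pi|n|$, so
\be
g_1={\rm Pf}\int_0^{2\pi}d\theta\,\frac{W(\alpha+\theta)}{\sin^2\theta}
   =-2\pi\,|\partial|W\quad.
\ee
Here $|\partial|$ multiplies the $n$th Fourier coefficient by $|n|$. We insert
these expressions in Eq.\ (\ref{eq:A2}) and integrate by parts, using
$-(Wu)'(u/W)'=u^2W'^2/W^2-u'^2$. The result is
\be
A_2=\frac{1}{48\pi^2}\int_0^{2\pi}d\alpha\left\{u^2-u'^2
   +\frac{u^2}{W^2}\left[W'^2+(|\partial|W)^2\right]\right\}\quad.
\label{eq:geom}
\ee
For an isotropic band this is $1/24\pi v^2$, the value found in
Ref.\ \onlinecite{MCS}. In general there is exactly one negative term, and it is
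due to the variation of the Fermi velocity. It follows that
\be
A_2\geq\frac{1}{48\pi^2}\int_0^{2\pi}d\alpha\,(u^2-u'^2)\quad,
\label{eq:lower}
\ee
with equality if and only if $W$ is constant, i.e., $R\propto|{\bf v}|^3$.

Each of the following three conditions guarantees $A_2>0$.

(a) {\em The Fermi velocity traces out a convex curve.} This curve has the polar
equation $|{\bf v}|=1/u(\alpha)$, and it is convex if $u+u''\geq0$. The integral in
Eq.\ (\ref{eq:lower}) equals $\int u(u+u'')$, which is then positive. This covers
every band whose energy contours near the Fermi level are dilations of one convex
curve, however anisotropic. For such a band $u$ is proportional to the support
function of the curve, so $u+u''\propto R>0$.

(b) {\em The velocity varies slowly, $|u'|\leq u$.} This is immediate from
Eq.\ (\ref{eq:lower}), since $u'$ vanishes somewhere.

(c) {\em The curvature varies slowly, $|R'|\leq2\sqrt2\,R$.} With $\ell=R'/R$ we
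have $uW'/W=3u'+\ell u$. Dropping $(|\partial|W)^2$ leaves the integrand
\[
u^2(1-\ell^2/8)+8\,(u'+3\ell u/8)^2\quad,
\]
which is nonnegative, and positive where $\ell=0$. A nearly circular Fermi line
thus gives $A_2>0$ for any velocity profile.

The bound (\ref{eq:lower}) cannot be improved. Any smooth positive $R$ of period
$\pi$ is the radius of curvature of a closed centrosymmetric convex curve. Any
smooth positive $u$ of period $\pi$ is realized by taking $\epsilon-\epsilon_F$,
near that curve, to be $1/u$ times the signed distance from it. {\em A given
velocity profile therefore yields $A_2>0$ for all shapes of the Fermi line if and
only if $\int(u^2-u'^2)>0$.} For example, the tetragonal band with
$u=1+t\cos4\alpha$ and $R\propto u^{-3}$ has
\be
A_2=\frac{1}{24\pi}\left(1-\frac{15}{2}\,t^2\right)\quad.
\ee
This is negative for $t=2/5$, where the Fermi velocity varies by a factor of
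$7/3$.

\subsection{The Square Lattice}

The reversal also occurs for the standard tight-binding band
$\epsilon=-\cos k_x-\cos k_y$. Let the Fermi energy be $-\lambda$, with
$0<\lambda<2$, so that half filling is approached as $\lambda\to0$. With
$p=\cos k_x\cos k_y$, the velocity and the curvature on the Fermi line obey
\be
v^2=2-\lambda^2+2p\,,\quad v^4\cos^22\alpha=\lambda^2(\lambda^2-4p)\,,\quad
1/W=\lambda(1-p)\,.
\ee
Eliminating $p$, and defining $S=[\lambda^2+(4-\lambda^2)\cos^22\alpha]^{1/2}$, we
obtain
\be
u^2=\frac{\lambda+S}{\lambda(4-\lambda^2)}\quad,\qquad
W\propto1+\kappa\quad,\qquad\kappa=\lambda/S\quad.
\ee
As $\alpha$ goes once around the circle, $S$ covers the interval $[\lambda,2]$
eight times, and
\be
|S'|=\frac{2}{S}\sqrt{(S^2-\lambda^2)(4-S^2)}\leq2(2-\lambda)\quad.
\label{eq:Sprime}
\ee
Hence $|u'/u|=|S'|/[2(\lambda+S)]\leq(2-\lambda)/2\lambda$, and condition (b) gives
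$A_2>0$ for $\lambda\geq2/3$.

For small $\lambda$ we write Eq.\ (\ref{eq:geom}) as
$48\pi^2\lambda(4-\lambda^2)A_2=T_1-T_2+T_3$ and bound each term. Since
$S\leq\lambda+2|\cos2\alpha|$, the first one obeys
\be
0\leq T_1=\int_0^{2\pi}d\alpha\,(\lambda+S)\leq8+4\pi\lambda\quad.
\ee
The second is
\be
T_2=\int_0^{2\pi}d\alpha\,\frac{S'^2}{4(\lambda+S)}
   =8\int_\lambda^2\frac{dS}{S}\,\sqrt{\frac{S-\lambda}{S+\lambda}}\,
    \sqrt{1-\frac{S^2}{4}}\quad.
\ee
The product of the square roots lies between $1-\lambda/S-S^2/4$ and $1$, so
\be
8\ln(2/\lambda)-12\leq T_2\leq8\ln(2/\lambda)\quad.
\ee
The third term is the nonlocal one,
\be
T_3=\int_0^{2\pi}d\alpha\,\frac{S^2}{\lambda+S}
   \left[\kappa'^2+(|\partial|\kappa)^2\right]\geq0\quad.
\ee
To bound it, note that $\kappa$ has period $\pi/2$. The function
$|\partial|\kappa-i\kappa'$ therefore contains only harmonics $e^{in\alpha}$ with
$n\geq4$, and its square only those with $n\geq8$. But $S^2$ contains only
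$n=0,\pm4$. Thus $\int S^2(|\partial|\kappa-i\kappa')^2=0$, whose real part says
that $\int S^2(|\partial|\kappa)^2=\int S^2\kappa'^2$. Using
$\lambda+S\geq2\lambda$ and Eq.\ (\ref{eq:Sprime}), we get
\be
T_3\leq\lambda\int_0^{2\pi}d\alpha\,\frac{S'^2}{S^2}
   \leq32\lambda\int_\lambda^\infty dS\,\frac{\sqrt{S^2-\lambda^2}}{S^3}=8\pi\quad.
\ee
Collecting these bounds, we find that $A_2<0$ for $\lambda\leq0.005$, and that
\be
A_2=-\frac{\ln(1/\lambda)}{24\pi^2\lambda}+O(1/\lambda)\qquad(\lambda\to0)\quad.
\label{eq:square}
\ee
Since $A_2$ is continuous in $\lambda$, it changes sign at some filling between
$\lambda=0.005$ and $\lambda=2/3$. These numerical bounds are not optimal.

\subsection{Higher Landau Parameters}

The general formula also completes the expansions of Refs.\ \onlinecite{MCS} and
\onlinecite{MC} at the Stoner point. Take a circular Fermi line with $v=1$ and the
Landau function $-1+2F_l\cos l\theta$, where $l\geq1$ and $F_l>-1$. Set
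$\omega=1$, $z=1+y$, $w=(z^2+q^2)^{1/2}$, and $\zeta=(w-z)/q$. Between angular
harmonics $n$ and $n'$, the operator $(z+iq\cos\theta)^{-1}$ has the matrix element
$(-i\zeta)^{|n-n'|}/w$. Eliminating the harmonic $n=0$ from the determinant
decouples $n=l$ from $n=-l$, and gives
\be
D=\frac{(1+F_l)^2}{w}\left[1-b\,\frac{1-(-\zeta^2)^l}{w}\right]^2\quad,\qquad
b=\frac{F_l}{1+F_l}\quad.
\ee
The bracket equals $1-2b/(w+z)$ for $l=1$, and $1-4bz/(w+z)^2$ for $l=2$.

By Eqs.\ (\ref{eq:AH}) and (\ref{eq:Hq}), $24\pi A_2$ is the third derivative of
$\int q\,dq\,\ln D$ with respect to $z$, at $z=1$. We use $q\,dq=w\,dw$ and factor
$D$ into powers of terms $w-w_0$. Each such term contributes
$-\frac12(z^2-w_0^2)\ln(z-w_0)$. The remaining contributions depend on the roots
only through $\sum w_0$ and $\sum w_0^2$, which are at most linear and quadratic in
$z$, and their third derivative vanishes when the cutoff on $q$ is removed.

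The factor $1/w$ contributes $\frac12z^2\ln z$, with third derivative $1$. For
$l=1$, each bracket contributes $-2b(z-b)\ln(z-b)$. Therefore
\be
24\pi A_2=1+\frac{4b}{(1-b)^2}=(1+2F_1)^2\quad.
\label{eq:F1}
\ee
At the Stoner point, the two-harmonic model thus never has the reversed sign.

For $l=2$ and $0<b<1$, the zeros of the bracket are $w_0=-z\pm2\sqrt{bz}$.
Expanding in $b$, each bracket contributes
\[
4bz\ln z-\sum_{n\geq3}\frac{2\,b^nz^{2-n}}{(n-1)(2n-1)}\quad,
\]
up to terms linear in $z$. Hence
\be
24\pi A_2=1-8b+4\sum_{n\geq3}\frac{n(n-2)}{2n-1}\,b^n\quad.
\label{eq:F2}
\ee
For $F_2=1/5$ we have $b=1/6$. The last term is then less than
$2\sum_{n\geq3}n\,6^{-n}=8/225$, and $A_2<0$. A modest higher harmonic can
therefore change the sign even where the $l=0$ scattering amplitude is infinite.

\section{DISCUSSION}
\label{sec:V}

We have determined the amplitude of the soft-mode term to all orders in the Landau
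interaction. The scaling arguments of Refs.\ \onlinecite{BK} and
\onlinecite{KB26} give the correct form of this term. Its sign, however, does not
follow from the tendency of fluctuations to suppress order. In the
two-dimensional Stoner model the sign is always the same at weak coupling, but at
the instability it is set by the band, through Eq.\ (\ref{eq:geom}).

Within Eq.\ (\ref{eq:landau}), and for $u_4>0$, the consequences in $d=2$ are as
follows. If $A_2>0$, the splitting jumps from zero to $A_2/2u_4$ at
$r=A_2^2/4u_4$. If $A_2<0$, the transition is continuous, with
$\Delta\approx2|r|/3|A_2|$ and exponents $\beta=1$ and $\delta=2$. A zero of $A_2$
separates the two cases without any disorder. The condition $u_4>0$ is independent
of $A_2$. Replacing $\epsilon-\epsilon_F$ by
$(\epsilon-\epsilon_F)+\gamma(\epsilon-\epsilon_F)^3$ leaves the Fermi line and
the velocity unchanged, but it lowers the second derivative of the density of
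states by $6\gamma\nu$. For large $\gamma$ this makes the Stoner value of $u_4$
positive. This matters for the square lattice, where the van Hove singularity can
produce a first-order transition by the ordinary mean-field mechanism. For that
band we have also assumed an interaction that selects uniform order, such as
Eq.\ (\ref{eq:model}); a purely local repulsion would favor antiferromagnetism
near half filling.

The criterion can be compared with experiment. The functions $u$ and $R$ are
measurable by photoemission, and the sign of $A_2$ determines whether the
low-temperature susceptibility of a nearly ferromagnetic layer initially rises or
falls with the field. Equation (\ref{eq:square}) suggests that this slope can be
reversed by changing the carrier density. Equation (\ref{eq:F2}) shows that higher
Landau parameters must be included in any quantitative comparison.

Our results have four limitations. First, Eq.\ (\ref{eq:df}) omits the Cooper
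channel, which reduces the backscattering contribution at exponentially small
energies,\cite{SF,MC,MLK} and it omits the feedback of critical fluctuations on
the electrons. Both are of higher order in $1/N$, but they grow as $\Delta\to0$.
For an isotropic band at criticality, the Eliashberg theory of
Ref.\ \onlinecite{MCS} replaces $|\Delta|^3$ by $|\Delta|^{7/2}$ at the lowest
energies. We make no claim about that regime, and the exponents quoted above are
those of the generalized mean-field theory. Second, we have considered only
uniform states. The nonanalytic wavenumber dependence of the susceptibility can
favor a spiral,\cite{CPR} and $A_2<0$ does not rule this out. Third, Fermi surfaces
with points of vanishing curvature are excluded. Fourth, in $d=3$ we have the
explicit amplitudes (\ref{eq:main}) and (\ref{eq:A3}), but we have not found a
simple geometric condition for their sign comparable to conditions (a)--(c).

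\end{document}
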